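\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\isk}{\mathrm{ISK}_4}
\newcommand{\iskp}{\mathrm{ISK}_4^+}

\begin{document}

\title{\bf The chromatic number of $\iskp$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\iskp$ is a subdivision of $K_4$ in which at least one edge is subdivided.
Esperet and Trotignon proved that the graphs with no induced $\iskp$ form a $\chi$-bounded class, and later results on induced subdivisions make the bound polynomial.
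We determine the order of growth of the optimal $\chi$-binding function: it is linear.
No linear bound exists if the excluded subdivisions are required to have at least six vertices.
For diamond-free graphs in which no triangle of a prism extends to a $K_4$, we obtain the bound $\omega+1$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple.
A graph $G$ \textit{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and it is $H$-\textit{free} if none is.
We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, the clique number and the stability number.
A hereditary class is $\chi$-\textit{bounded} if its members satisfy $\chi(G)\le f(\omega(G))$ for some function $f$, called a $\chi$-\textit{binding function}.
It is \textit{linearly $\chi$-bounded} if $f$ can be taken linear.

Scott~\cite{Scott} conjectured that excluding all subdivisions of a fixed graph $H$ as induced subgraphs always gives a $\chi$-bounded class.
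Pawlik et al.~\cite{Pawlik} found counterexamples, but the statement is true for $H=K_4$; see L\'ev\^eque, Maffray and Trotignon~\cite{LMT}.
A subdivision of $K_4$ is called an $\isk$.
For $\isk$-free graphs, Le~\cite{Le} proved $\chi\le24$, and Chen, Chen, Cui, Feng and Liu~\cite{Chen} proved $\chi\le 8$.
Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c~\cite{CLSSTV} showed that three colors suffice in the triangle-free case.
Recently, Cui and Lan~\cite{CuiLan} showed that four colors suffice in the absence of a \textit{diamond}, the graph obtained from $K_4$ by deleting an edge.

All these graphs have clique number at most three, because $K_4$ is itself an $\isk$.
The smallest change that admits large cliques is to allow $K_4$ and to keep excluding its other subdivisions.
Let $K_4^+$ be the graph obtained from $K_4$ by subdividing one edge once, and call a subdivision of $K_4^+$ an $\iskp$.
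The class of $\iskp$-free graphs includes the $\isk$-free graphs, the chordal graphs, the complete multipartite graphs and the line graphs of triangle-free graphs.

Esperet and Trotignon~\cite{ET} proved that this class is $\chi$-bounded.
Their function is very large, since the proof combines Ramsey's theorem with a theorem of K\"uhn and Osthus~\cite{KO}.
Polynomial versions of the latter were found by Bourneuf, Buci\'c, Cook and Davies~\cite{BBCD} and by Gir\~ao and Hunter~\cite{GH}; see also the recent work of Hunter, Milojevi\'c, Morawski and Sudakov~\cite{HMMS}.
With these, the argument of~\cite{ET} gives a polynomial $\chi$-binding function.
Cameron, Sintiari and Spirkl~\cite{CSS} extended $\chi$-boundedness to further excluded subdivisions.
To our knowledge, the order of growth of the optimal function for $\iskp$-free graphs had not been determined.
We show that it is linear.

\begin{theorem}\label{thm:main}
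Every $\iskp$-free graph $G$ satisfies $\chi(G)\le 10^{12}\,\omega(G)$.
\end{theorem}

Among the subdivisions of $K_4$, the graph $K_4^+$ is the largest for which such a bound exists.

\begin{theorem}\label{thm:sharp}
Let $H$ be a subdivision of $K_4$.
The class of graphs containing no subdivision of $H$ is linearly $\chi$-bounded if and only if $H$ is $K_4$ or $K_4^+$.
\end{theorem}

We have not tried to optimize the constant in Theorem~\ref{thm:main}, and we do not determine the exact function.
Our best lower bound is $\omega+1$, and we prove the corresponding upper bound only in a subclass.
A \textit{prism} is a graph formed by two disjoint triangles and three disjoint paths between them, with no further edges.
An induced prism of $G$ is \textit{heavy} if one of its triangles lies in a four-vertex clique of $G$.

\begin{theorem}\label{thm:exact}
Every $\{\iskp,\textup{diamond}\}$-free graph $G$ with no heavy prism satisfies $\chi(G)\le\omega(G)+1$.
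\end{theorem}

The case $\omega(G)=3$ is the theorem of Cui and Lan, which we use as the base of an induction.

They delete a set that meets every triangle and apply the triangle-free theory of~\cite{CLSSTV} to the rest.
For Theorem~\ref{thm:main}, we delete such a set from a random induced subgraph and count the surviving edges (Lemma~\ref{lem:sample}).
For Theorem~\ref{thm:exact}, we follow~\cite{CuiLan} and delete a stable set, which now meets every maximal clique with at least four vertices (Corollary~\ref{cor:stable}).

Sampling along a degeneracy order is a known technique; see, for example, Kwan, Letzter, Sudakov and Tran~\cite{KLST}.
Lemma~\ref{lem:sample} is an elementary relative of a theorem of Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}: a graph of large average degree $d$ has either an induced $C_4$-free subgraph of large average degree or a subgraph with $d$ vertices and $\Omega(d^2)$ edges.
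Their theorem could replace our lemma, with a less explicit constant.

\section{Preliminaries and the proof outline}\label{sec:prelim}

For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $e(X)$ is its number of edges.
We sometimes identify an induced subgraph with its vertex set.
A vertex is \textit{complete} to $X$ if it is adjacent to all of $X$, and \textit{anticomplete} to $X$ if it has no neighbor in $X$.
A \textit{clique cutset} is a clique $K$, possibly empty, such that $G-K$ is disconnected.
The \textit{degeneracy} of $G$ is the largest minimum degree of an induced subgraph.
A graph of degeneracy $d$ has a vertex order in which every vertex has at most $d$ earlier neighbors.

The \textit{branch vertices} of a subdivision of $K_4$ are its four vertices of degree three.
Such a subdivision is an $\iskp$ exactly when it has at least five vertices.
Hence a $K_4$-free graph is $\iskp$-free if and only if it is $\isk$-free.
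A graph is \textit{series--parallel} if no subgraph of it is a subdivision of $K_4$.
The \textit{centre of a wheel} is a vertex with at least three neighbors on an induced cycle of length at least four that does not pass through it.

We rely on the following known results.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L:sp} Every nonempty series--parallel graph has a vertex of degree at most two~\cite{Duffin}.
\item\label{L:deg} Let $G$ be an $\{\isk,\text{triangle},K_{3,3}\}$-free graph that is not series--parallel, and let $x$ be a vertex that is not the centre of a wheel. Then some vertex distinct from $x$ and nonadjacent to $x$ has degree at most two~\cite{CLSSTV}.
\item\label{L:three} If $G$ is $\{\isk,\text{triangle}\}$-free, then $\chi(G)\le3$~\cite{CLSSTV}.
\item\label{L:four} If $G$ is $\{\isk,\text{diamond}\}$-free, then $\chi(G)\le4$~\cite{CuiLan}.
\item\label{L:girth} For some $\varepsilon>0$, there are arbitrarily large graphs $F$ with no cycle of length at most six and with $\alpha(F)\le|V(F)|^{1-\varepsilon}$~\cite{Erdos}.
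\end{enumerate}

Two consequences of the exclusions will be used repeatedly.

\begin{lemma}\label{lem:common}
In a $K_4^+$-free graph, the common neighbors of two nonadjacent vertices induce a complete multipartite graph.
\end{lemma}

\begin{proof}
Otherwise nonadjacency is not transitive among the common neighbors.
Thus they include adjacent vertices $a,b$ and a vertex $c$ adjacent to neither.
Together with the two given vertices, $a,b,c$ induce $K_4^+$.
\end{proof}

\begin{lemma}\label{lem:sparse}
An $\{\iskp,\textup{triangle},K_{3,3}\}$-free graph with $n$ vertices has at most $2n$ edges.
\end{lemma}

\begin{proof}
The class is hereditary, so it is enough to find a vertex of degree at most two in each nonempty member $G$.
If $G$ is series--parallel, use~\ref{L:sp}.
Otherwise add an isolated vertex $x$.
The resulting graph is $\{\isk,\text{triangle},K_{3,3}\}$-free and not series--parallel, and $x$ is not the centre of a wheel.
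Now~\ref{L:deg} gives the required vertex.
\end{proof}

\subsection*{Proof outline}

Section~\ref{sec:k33} reduces the problem to $K_{3,3}$-free graphs.
Section~\ref{sec:small} shows that, in such a graph, a set that is much larger than the clique number has small edge density.
Section~\ref{sec:sample} uses a triangle transversal to find a dense set whose size is at most the degeneracy, and comparing the two estimates bounds the degeneracy.
Section~\ref{sec:stable} constructs the stable transversals.
Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Graphs containing $K_{3,3}$}\label{sec:k33}

The next lemma is due to L\'ev\^eque, Maffray and Trotignon~\cite[Lemma~3.3]{LMT} for $\isk$-free graphs.
Esperet and Trotignon~\cite{ET} use a version for $\iskp$-free graphs with $K_{4,4}$ in place of $K_{3,3}$.
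We need $K_{3,3}$ in order to apply Lemma~\ref{lem:sparse}, so we include a proof along the same lines.

\begin{lemma}\label{lem:k33}
If an $\iskp$-free graph $G$ contains $K_{3,3}$, then $G$ is complete multipartite or has a clique cutset.
\end{lemma}

\begin{proof}
Extend an induced $K_{3,3}$ to a maximal complete multipartite induced subgraph $M$.
Let its parts be $V_1,\dots,V_r$, where $|V_1|,|V_2|\ge3$.

\begin{claim}\label{cl:vertex}
A vertex outside $M$ has at most one neighbor in each part.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:vertex}]
Suppose that $v\notin M$ has distinct neighbors $a,a'\in V_i$.
By Lemma~\ref{lem:common}, the set $(M\setminus V_i)\cup\{v\}$ induces a complete multipartite graph.
Hence $v$ is anticomplete to at most one part other than $V_i$, and it is complete to the remaining parts other than $V_i$.
If $v$ were complete to $V_i$ as well, then $M\cup\{v\}$ would be complete multipartite, contrary to maximality.
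So $v$ has a nonneighbor $a''\in V_i$.

Choose $j\in\{1,2\}\setminus\{i\}$ and distinct $b,b'\in V_j$.
If $v$ is complete to $V_j$, then $\{v,a,a'',b,b'\}$ induces $K_4^+$.
If $v$ is anticomplete to $V_j$, then $\{v,a,a',a'',b,b'\}$ induces an $\iskp$ with branch vertices $a,a',b,b'$.
Either outcome is a contradiction.
\end{proof}

\begin{claim}\label{cl:component}
A component of $G-M$ has at most one neighbor in each part.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:component}]
Suppose not, and let $P=p_1\cdots p_m$ be a shortest path of $G-M$ having two neighbors in a common part.
Then $P$ is induced, and $m\ge2$ by Claim~\ref{cl:vertex}.
By minimality, two vertices of one part cannot both have neighbors in $P-p_1$, and the same holds for $P-p_m$.
Therefore, whenever two vertices of one part have neighbors on $P$, one of them is adjacent only to $p_1$ and the other only to $p_m$.
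In particular, $P$ has at most two neighbors in each part.

Let $a,a'\in V_i$ be adjacent to $p_1,p_m$, respectively.
If $i\notin\{1,2\}$, choose $b\in V_1$ and $c\in V_2$ anticomplete to $P$.
Then $P\cup\{a,a',b,c\}$ induces an $\iskp$ with branch vertices $a,a',b,c$.
So we may assume that $i=1$.
Let $a''\in V_1$ be anticomplete to $P$.

If two vertices $b,b'\in V_2$ are anticomplete to $P$, then $P\cup\{a,a',a'',b,b'\}$ induces an $\iskp$ with branch vertices $a,a',b,b'$.
Thus $P$ has exactly two neighbors in $V_2$.
Let $b$ be the one adjacent to $p_1$, and let $b''\in V_2$ be anticomplete to $P$.
Now $P\cup\{a,a',b,b''\}$ induces an $\iskp$ with branch vertices $a,a',b,p_1$.
This contradiction proves the claim.
\end{proof}

If $G\ne M$, take a component of $G-M$.
By Claim~\ref{cl:component}, its neighbors in $M$ form a clique.
This clique does not include all of $V_1$, so it is a cutset.
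\end{proof}

\section{Edges inside small sets}\label{sec:small}

Let $\mathcal C$ denote the class of $\{\iskp,K_{3,3}\}$-free graphs.
We first bound the order of a member of $\mathcal C$ by classifying its vertices according to their neighbors in a largest stable set.
A similar count was used for $C_4$-free graphs by Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS}.

\begin{lemma}\label{lem:order}
Every $G\in\mathcal C$ satisfies $|V(G)|\le\omega(G)\,\alpha(G)^3$.
\end{lemma}

\begin{proof}
Put $\omega=\omega(G)$ and $\alpha=\alpha(G)$, and let $I$ be a stable set of size $\alpha$.
Every vertex outside $I$ has a neighbor in $I$.

For $x\in I$, the vertices whose only neighbor in $I$ is $x$ are pairwise adjacent, since otherwise we could exchange $x$ for two of them.
With $x$, they form a clique, which has at most $\omega$ vertices.

For distinct $x,y\in I$, consider the vertices whose neighbors in $I$ are exactly $x$ and $y$.
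By Lemma~\ref{lem:common}, they induce a complete multipartite graph.
Each part has at most two vertices, since otherwise we could exchange $x,y$ for three vertices.
So there are at most $2\omega$ such vertices.

For distinct $x,y,z\in I$, the common neighbors of $x,y,z$ again induce a complete multipartite graph.
Each part has at most two vertices because $G$ is $K_{3,3}$-free.
So there are at most $2\omega$ common neighbors.

Every vertex of $G$ has been counted, and hence
\[
|V(G)|\le\omega\left(\alpha+2\binom{\alpha}{2}+2\binom{\alpha}{3}\right)
=\omega\,\frac{\alpha^3+2\alpha}{3}\le\omega\alpha^3. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
Let $G\in\mathcal C$, and let $d,s$ be positive integers.
Every set $X\subseteq V(G)$ with $|X|\le d$ satisfies
\[
e(X)\le\frac{2d^2}{s}+s^3\,\omega(G)\,d .
\]
\end{lemma}

\begin{proof}
Choose a maximal family of pairwise disjoint stable sets $I_1,\dots,I_q\subseteq X$, each of size $s$.
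Then $q\le d/s$.
The set $Y=X\setminus(I_1\cup\dots\cup I_q)$ has no stable subset of size $s$, so Lemma~\ref{lem:order} gives $|Y|\le s^3\omega(G)$.
Thus at most $s^3\omega(G)d$ edges of $G[X]$ have an end in $Y$.

For $i\ne j$, the graph $G[I_i\cup I_j]$ is triangle-free and has $2s$ vertices.
By Lemma~\ref{lem:sparse}, it has at most $4s$ edges.
The number of edges of $G[X\setminus Y]$ is therefore at most $4s\binom q2\le 2d^2/s$.
\end{proof}

\section{Triangle transversals of random subgraphs}\label{sec:sample}

A \textit{triangle transversal} is a vertex set meeting every triangle.
Given a vertex order, the last vertices of the triangles form a triangle transversal.
We show that, if all sets of earlier neighbors are sparse, then deleting this transversal from a suitable random subgraph leaves more edges than Lemma~\ref{lem:sparse} permits.

\begin{lemma}\label{lem:sample}
Let $G\in\mathcal C$ have degeneracy $d\ge6$.
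Then some set $X\subseteq V(G)$ satisfies $|X|\le d$ and $e(X)\ge d^2/288$.
\end{lemma}

\begin{proof}
Passing to an induced subgraph, we may assume that $G$ has minimum degree $d$.
Let $G$ have $n$ vertices and $m$ edges, so that $m\ge dn/2$.
Fix an order $<$ in which, for every vertex $v$, the set $N^-(v)$ of earlier neighbors has size at most $d$.
Put
\[
t=\max_{v\in V(G)} e(N^-(v)),
\]
and suppose for a contradiction that $t<d^2/288$.

Put $p=6/d\le1$.
Then
\begin{equation}\label{eq:parameters}
tp^2<\tfrac18,\qquad pm\ge3n.
\end{equation}
Form a set $W$ by including each vertex independently with probability $p$.
Let $T$ be the set of last vertices of the triangles of $G[W]$.
Since $G[W\setminus T]$ is triangle-free, Lemma~\ref{lem:sparse} gives $e(W\setminus T)\le2|W|$.
Thus
\begin{equation}\label{eq:upper}
\mathbb E\,e(W\setminus T)\le 2pn.
\end{equation}

Consider an edge $uv$ of $G$ with $u<v$.
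It belongs to $G[W]$ with probability $p^2$.
If it belongs to $G[W]$ but not to $G[W\setminus T]$, then $u,v\in W$, and there is an edge $xy$ with $x,y\in W$ of one of the following types:
\begin{enumerate}[label=(\roman*)]
\item $x,y\in N^-(u)$;
\item $x,y\in N^-(v)\setminus\{u\}$;
\item $x=u$ and $y\in N^-(v)$.
\end{enumerate}
In types (i) and (ii), the vertices $u,v,x,y$ are distinct, so they all lie in $W$ with probability $p^4$.
For each edge $uv$, there are at most $2t$ edges $xy$ of these two types.
In type (iii), three distinct vertices are involved, and they all lie in $W$ with probability $p^3$.
For each $v$, there are exactly $2e(N^-(v))\le2t$ ordered pairs $(u,y)$ of this type.

By linearity of expectation, the union bound and~\eqref{eq:parameters},
\begin{align*}
\mathbb E\,e(W\setminus T)
&\ge p^2m-2tmp^4-2tnp^3\\
&=p^2m\,(1-2tp^2)-2tp^2\cdot pn\\
&>\tfrac34\cdot3pn-\tfrac14\,pn=2pn.
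\end{align*}
This contradicts~\eqref{eq:upper}.
Hence $e(N^-(v))\ge d^2/288$ for some $v$, and we take $X=N^-(v)$.
\end{proof}

\begin{theorem}\label{thm:degeneracy}
Every nonempty $\{\iskp,K_{3,3}\}$-free graph $G$ has degeneracy at most $7\cdot10^{11}\,\omega(G)$.
\end{theorem}

\begin{proof}
Let $d$ be the degeneracy; we may assume that $d\ge6$.
Apply Lemma~\ref{lem:small} with $s=1000$ to the set supplied by Lemma~\ref{lem:sample}.
This gives
\[
\frac{d^2}{288}\le\frac{d^2}{500}+10^9\,\omega(G)\,d.
\]
Since $\frac1{288}-\frac1{500}>\frac1{700}$, we obtain $d\le7\cdot10^{11}\omega(G)$.
\end{proof}

\section{Stable clique transversals}\label{sec:stable}

We now turn to Theorem~\ref{thm:exact}.
The first lemma is a standard description of how a connected set attaches to a triangle.

\begin{lemma}\label{lem:triangle}
Let $z_1z_2z_3$ be a triangle of a graph $G$, and let $F$ be a connected set disjoint from it.
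Suppose that each $z_i$ has exactly one neighbor $y_i$ in $F$, and that $y_1,y_2,y_3$ are distinct.
Then $G$ contains an $\iskp$, or a prism having $z_1z_2z_3$ as one of its triangles.
\end{lemma}

\begin{proof}
Put $K=\{z_1,z_2,z_3\}$, and let $P$ be an induced $y_1$--$y_2$ path in $F$.
If $y_3\in P$, then $K\cup P$ induces an $\iskp$ with branch vertices $y_3,z_1,z_2,z_3$.

Otherwise, let $Q$ be a shortest path in $F$ from $y_3$ to a vertex $q$ with a neighbor on $P$.
Then $Q$ is disjoint from $P$, and $q$ is its only vertex with a neighbor on $P$.
Let $a,b$ be the first and last neighbors of $q$ on $P$.
If $a=b$, then $K\cup P\cup Q$ induces an $\iskp$ with branch vertices $a,z_1,z_2,z_3$.
If $a$ and $b$ are adjacent, it induces a prism with triangles $K$ and $abq$.
In the remaining case, deleting the vertices of $P$ strictly between $a$ and $b$ leaves an $\iskp$ with branch vertices $q,z_1,z_2,z_3$.
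\end{proof}

Breadth-first search was applied to $\isk$-free graphs by Le~\cite{Le}.
We use the order $<$ in which such a search visits the vertices of a connected graph.
The first vertex is the \textit{root}.
For any other vertex $v$, let $\pi(v)$ be its earliest neighbor.
Then $\pi(v)<v$, and for vertices $v,w$ other than the root,
\begin{equation}\label{eq:bfs}
v\le w\quad\Longrightarrow\quad\pi(v)\le\pi(w).
\end{equation}
In particular, every initial segment of the order is connected.

\begin{lemma}\label{lem:bfs}
Let $G$ be a connected $\{\iskp,\textup{diamond}\}$-free graph with no heavy prism, ordered by breadth-first search.
Every maximal clique $K$ with $|K|\ge4$ has a vertex all of whose earlier neighbors lie in $K$.
\end{lemma}

\begin{proof}
Since $K$ is maximal and $G$ is diamond-free,
\begin{equation}\label{eq:one}
\text{every vertex outside $K$ has at most one neighbor in $K$.}
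\end{equation}
Suppose that the lemma fails.
For $z\in K$, let $f(z)$ be the earliest neighbor of $z$ outside $K$; then $f(z)<z$.
By~\eqref{eq:one}, the vertices $f(z)$ are distinct.

Let $z_0$ be the first vertex of $K$, so that $f(z_0)=\pi(z_0)$, and put
\[
Z=\{v\in V(G):v\le f(z_0)\}.
\]
The set $Z$ is connected, contains the root and is disjoint from $K$.
If $v\in Z$ is adjacent to $z\in K$, then~\eqref{eq:bfs} gives
\[
f(z_0)=\pi(z_0)\le\pi(z)\le v\le f(z_0).
\]
Thus $v=f(z_0)$, and $z=z_0$ by~\eqref{eq:one}.
So $f(z_0)z_0$ is the only edge between $Z$ and $K$.

Let $z\in K\setminus\{z_0\}$.
Then $f(z)\notin Z$, so we may define $g(z)=\pi(f(z))$.
By~\eqref{eq:bfs}, we have $g(z)\le\pi(z)\le z_0$.
Moreover, $g(z)\ne z_0$, since $z$ is the only neighbor of $f(z)$ in $K$.
Hence $g(z)<z_0$, and in particular $g(z)\notin K$.
Applying~\eqref{eq:bfs} again, we see that $g(z)$ is the root or has a neighbor in $Z$.
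Finally, $g(z)$ is not adjacent to $z$, because $g(z)<f(z)$.

Suppose first that, for some $z\in K\setminus\{z_0\}$, the vertex $g(z)$ is adjacent to a vertex $z'\in K\setminus\{z_0\}$.
Then $z'\ne z$, and the set $F=Z\cup\{f(z),g(z)\}$ is connected.
By~\eqref{eq:one}, the only neighbors of $z_0,z,z'$ in $F$ are $f(z_0),f(z),g(z)$, respectively.
Lemma~\ref{lem:triangle} gives an $\iskp$ or a heavy prism, a contradiction.

Thus every $g(z)$ is anticomplete to $K\setminus\{z_0\}$.
Choose distinct $z_1,z_2,z_3\in K\setminus\{z_0\}$, and put
\[
F=Z\cup\{f(z_i),g(z_i):1\le i\le3\}.
\]
This set is connected, and the only neighbor of $z_i$ in it is $f(z_i)$.
Lemma~\ref{lem:triangle} gives the same contradiction.
\end{proof}

\begin{corollary}\label{cor:stable}
Every $\{\iskp,\textup{diamond}\}$-free graph with no heavy prism has a stable set meeting all maximal cliques of size at least four.
\end{corollary}

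\begin{proof}
We may assume that the graph is connected.
Scan the vertices in breadth-first order, and put a vertex in $S$ whenever none of its earlier neighbors is in $S$.
Then $S$ is stable.
Given a maximal clique $K$ with $|K|\ge4$, let $z\in K$ be as in Lemma~\ref{lem:bfs}.
Either $z\in S$, or $z$ has an earlier neighbor in $S$, and this neighbor lies in $K$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We use induction on $|V(G)|$, and may assume that $G$ is nonempty.
Put $k=10^{12}\omega(G)$.

If $G$ is complete multipartite, then $\chi(G)=\omega(G)$.
If $G$ has a clique cutset $K$, then $G$ is the union of two proper induced subgraphs that intersect in $K$.
Both are $k$-colorable by induction.
After a permutation of the colors, the two colorings agree on $K$ and combine to color $G$.

In the remaining case, $G$ is $K_{3,3}$-free by Lemma~\ref{lem:k33}.
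Theorem~\ref{thm:degeneracy} gives a vertex $v$ of degree less than $k$.
By induction $G-v$ is $k$-colorable, and some color is available for $v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
We use induction on $\omega(G)$; the case $\omega(G)\le1$ is trivial.
If $\omega(G)\in\{2,3\}$, then $G$ is $\isk$-free, and the bound follows from~\ref{L:three} or~\ref{L:four}.

Let $\omega(G)\ge4$, and let $S$ be the stable set supplied by Corollary~\ref{cor:stable}.
It meets every maximum clique, so $\omega(G-S)\le\omega(G)-1$.
The graph $G-S$ inherits the hypotheses, and hence $\chi(G-S)\le\omega(G)$ by induction.
One further color suffices for $S$.
\end{proof}

\section{Sharpness of the linear bound}\label{sec:sharp}

\begin{proposition}\label{prop:superlinear}
There are graphs $G$ with $\chi(G)/\omega(G)$ arbitrarily large that contain no subdivision of $K_4$ with at least six vertices.
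\end{proposition}

\begin{proof}
Let $J$ be a subdivision of $K_4$ with $n\ge6$ vertices.
We show that the complement of $J$ has a cycle of length at most six.
If $n=6$, then $J$ has eight edges, so its complement has seven edges on six vertices and is not a forest.
If $n\ge7$, then $J$ is $3$-colorable by Brooks' theorem.
It therefore has a stable set of size three, which is a triangle of the complement.

Let $F$ be as in~\ref{L:girth}, put $N=|V(F)|$, and let $G$ be the complement of $F$.
By the previous paragraph, $G$ contains no such graph $J$.
Since $F$ is triangle-free, every stable set of $G$ has at most two vertices.
Thus $\chi(G)\ge N/2$, whereas $\omega(G)=\alpha(F)\le N^{1-\varepsilon}$.
Hence $\chi(G)/\omega(G)\ge N^{\varepsilon}/2$, and $N$ can be arbitrarily large.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
If $H$ is $K_4$ or $K_4^+$, then every graph in the class is $\iskp$-free, and Theorem~\ref{thm:main} applies.
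Any other $H$ has at least six vertices, as do all its subdivisions.
The class then includes the graphs of Proposition~\ref{prop:superlinear}.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $k\ge2$, some $\iskp$-free graph has clique number $k$ and chromatic number $k+1$.
\end{proposition}

\begin{proof}
Take a cycle of length five and a disjoint clique of size $k-2$, and add all edges between them.
The resulting graph has clique number $k$ and chromatic number $k+1$.
An $\iskp$ has at least five vertices and maximum degree three, so it has no vertex adjacent to all its other vertices.
An induced $\iskp$ would therefore avoid the clique and lie in the cycle, which is impossible.
\end{proof}

Thus the optimal $\chi$-binding function lies between $\omega+1$ and $10^{12}\omega$ for $\omega\ge2$.
Theorem~\ref{thm:exact} and Vizing's theorem for line graphs suggest that the lower bound is the correct one.
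We leave this open.

\begin{conjecture}
Every $\iskp$-free graph $G$ satisfies $\chi(G)\le\omega(G)+1$.
\end{conjecture}

The case $\omega(G)=3$ is the four-color conjecture of L\'ev\^eque, Maffray and Trotignon~\cite{LMT}.

\end{document}
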